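\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\co}{\colon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\zzl}{\mathcal{Z}^{\mathrm{lax}}}
\newcommand{\Rl}{\mathfrak{R}^{\mathrm{lax}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CoAlg}{\mathrm{CoAlg}}
\newcommand{\BiAlg}{\mathrm{BiAlg}}
\newcommand{\BiMon}{\mathrm{BiMon}}
\newcommand{\HopfAlg}{\mathrm{HopfAlg}}
\newcommand{\HopfMon}{\mathrm{HopfMon}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\tr}[1]{\underline{#1}}

\begin{document}
\title{Hopf monads and bases of free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

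\begin{abstract}
We give a short proof of the theorem of Brugui\`eres, Lack and Virelizier which
identifies the augmented Hopf monads on an arbitrary monoidal category with the
Hopf algebras in its center. The Hopf condition says that certain tensor
products of modules are free. The half-braiding is then defined on a basis, and
the required identities are immediate on that basis. The product, with all its
axioms, comes from a fully faithful monoidal functor.

Bases also give a direct proof of the characterization of Hopf monads on closed
monoidal categories by internal Homs and by antipodes, due to the same authors.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Hopf monads were first studied on categories with duals~\cite{BV}. In~\cite{BLV},
Brugui\`eres, Lack and Virelizier found a definition which makes sense on every
monoidal category $\cc$, and determined which Hopf monads come from Hopf
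algebras. Their representability theorem \cite[Theorem~5.7]{BLV} asserts that
tensoring is an equivalence
$$\HopfAlg(\zz(\cc))\longrightarrow \HopfMon(\cc)/1_\cc$$
from Hopf algebras in the center of $\cc$ to Hopf monads equipped with a morphism
to the identity. It underlies their extension of Radford--Majid bosonization.
The purpose of this paper is to simplify its proof, with no added hypothesis
on~$\cc$.

Given an augmented Hopf monad $T$, one has to settle three questions:
\begin{itemize}
\item Why is $T$ given by tensoring with a lax central coalgebra $T\un$?
\item Why is this coalgebra a bialgebra?
\item Why are its half-braiding and its antipode invertible?
\end{itemize}
In~\cite{BLV}, the first two are answered by inverting a map
$T\to T\un\ot ?$ explicitly and computing the structure transported along it
(Lemmas 5.14--5.16). The axioms are then obtained from Lemma~5.3, whose lengthy
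verification is omitted there. The third is answered by means of opantipodes
(Lemma~5.1 and Proposition~5.4).

We use instead the fact that two linear maps which agree on a basis are equal.
Let $A$ be the free $T$-module on $\un$, with basis $u\co\un\to A$. The
augmentation makes each object $X$ a trivial module $\tr{X}$, and the Hopf
condition implies that $A\ot\tr{X}$ is free with basis $u\ot X$. The
half-braiding is the linear map which sends $u\ot X$ to $X\ot u$. The coproduct
doubles $u$ and the counit erases it. Every identity involved in the first
question is thus checked by following the copies of $u$. The second question
needs no further verification: bialgebras and augmented bimonads are the algebras
of two monoidal categories, and one of these embeds fully in the other. For the
third, one more evaluation on a basis exhibits the half-braiding and the antipode
as factors of the right fusion operator. In this way the explicit inverse, the
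transport computations, the omitted verification and the opantipodes all
disappear.

Let us indicate what is borrowed. The statements, the notion of a left regular
augmentation and the map $T\to T\un\ot ?$ come from~\cite{BLV}; see also
Ghobadi's survey~\cite{Gho}. Lemma~\ref{lem-basis} is \cite[Lemma~2.18]{BLV} in
another language, and we include its short proof, for which see also
\cite[Proposition~4.2]{CLS}. Defining structure maps by a universal property and
deducing their axioms from uniqueness is the usual method of reconstruction
theory \cite[Chapter~9]{Maj}. For symmetric monoidal categories, Lee and Park
\cite[Appendix~C]{LP} characterize the endofunctors given by cocommutative
coalgebras, bialgebras and Hopf algebras; our passage from coalgebras to
bialgebras should be compared with theirs. Other borrowings are noted where they
occur. No result of~\cite{BLV} is assumed.

In Section~\ref{sect-fusion}, we express the Hopf condition in terms of bases.
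In Section~\ref{sect-rep}, we prove the representability theorem, together with
its lax and one-sided forms \cite[Theorem~5.17 and Corollary~5.18]{BLV}.

Finally, in Section~\ref{sect-closed}, which is independent of
Section~\ref{sect-rep}, we apply the same method to the other principal
characterization in~\cite{BLV}, that of Hopf monads on closed monoidal categories
(Theorem~3.6 there). The classification of lifts of adjunctions used in the
original proof is not needed.

\section{Preliminaries and notations}\label{sect-prelim}

As in~\cite{BLV}, we work with a small strict monoidal category $(\cc,\ot,\un)$.
In formulas, an object may stand for its identity morphism.

\subsection{Modules and bases}
Let $(T,\mu,\eta)$ be a monad on $\cc$, and $\cc^T$ its Eilenberg--Moore
category. We call its objects \emph{modules} and its morphisms \emph{linear}.
The action of a module $M$ is written $r_M\co TM\to M$, and $FX=(TX,\mu_X)$ is
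the free module on $X$. Note that $r_M\co FM\to M$ is linear, and that the
inverse of a linear morphism is linear.

If $M$ is a module, any morphism $i\co X\to M$ of $\cc$ has a unique
\emph{linear extension} $\bar\imath\co FX\to M$ with $\bar\imath\,\eta_X=i$,
namely $\bar\imath=r_MT(i)$. We say that $i$ is a \emph{basis} of $M$ if
$\bar\imath$ is invertible. By the Yoneda lemma, this means that the restriction
map
\begin{equation}\label{eq-basis}
\Hom_{\cc^T}(M,N)\to\Hom_\cc(X,N),\qquad g\mapsto gi,
\end{equation}
is bijective for every module $N$. These notions do not involve the monoidal
structure.

\subsection{Bimonads and augmentations}
A \emph{comonoidal endofunctor} is an endofunctor $P$ of $\cc$ with a natural
transformation $P_2(X,Y)\co P(X\ot Y)\to PX\ot PY$ and a morphism
$P_0\co P\un\to\un$ such that
\begin{gather}
(PX\ot P_2(Y,Z))P_2(X,Y\ot Z)=(P_2(X,Y)\ot PZ)P_2(X\ot Y,Z),\label{eq-coass}\\
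(PX\ot P_0)P_2(X,\un)=\id_{PX}=(P_0\ot PX)P_2(\un,X).\label{eq-counit}
\end{gather}
A natural transformation $f\co P\to Q$ is \emph{comonoidal} if $Q_0f_\un=P_0$ and
\begin{equation}\label{eq-comon}
Q_2(X,Y)f_{X\ot Y}=(f_X\ot f_Y)P_2(X,Y).
\end{equation}
Comonoidal endofunctors form a strict monoidal category under composition, with
$(PQ)_2(X,Y)=P_2(QX,QY)P(Q_2(X,Y))$ and $(PQ)_0=P_0P(Q_0)$. Its algebras are the
\emph{bimonads}.

The modules of a bimonad $T$ form a monoidal category~\cite{Moe}: the action on
$M\ot N$ is $(r_M\ot r_N)T_2(M,N)$, and the unit is $(\un,T_0)$. Comonoidality of
$\mu$ and $\eta$ says exactly that $T_2(X,Y)\co F(X\ot Y)\to FX\ot FY$ and
$T_0\co F\un\to\un$ are the linear extensions of $\eta_X\ot\eta_Y$ and $\id_\un$.

Let $\ee$ be the category of comonoidal endofunctors over $1_\cc$. Its objects
are pairs $(P,e)$ with $e\co P\to1_\cc$ comonoidal, and its morphisms
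$(P,e)\to(Q,e')$ are the comonoidal $f$ with $e'f=e$. It is strict monoidal, with
$(P,e)(Q,e')=(PQ,e'e_Q)$. An algebra in $\ee$ is a bimonad $T$ with a bimonad
morphism $e\co T\to1_\cc$, that is, an \emph{augmented bimonad}. These form the
category $\BiMon(\cc)/1_\cc$.

\subsection{The lax center}
An object of the \emph{lax center} $\zzl(\cc)$ is an object $A$ of $\cc$ with a
\emph{lax half-braiding} $\sigma=\sigma^A$, that is, a natural family
$\sigma_X\co A\ot X\to X\ot A$ such that
$\sigma_{X\ot Y}=(X\ot\sigma_Y)(\sigma_X\ot Y)$ and $\sigma_\un=\id_A$. Its
morphisms are the \emph{central} morphisms $g\co A\to B$, those with
$\sigma^B_X(g\ot X)=(X\ot g)\sigma^A_X$. It is monoidal, with
$\sigma^{A\ot B}_X=(\sigma^A_X\ot B)(A\ot\sigma^B_X)$, and the morphisms
$\sigma^A_B$ form a lax (not necessarily invertible) braiding. The \emph{center}
$\zz(\cc)$ is the full subcategory on which $\sigma$ is invertible.

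As usual, the coalgebras $(A,\Delta,\varepsilon)$ of $\zzl(\cc)$ form a strict
monoidal category $\CoAlg(\zzl(\cc))$, in which $A\ot B$ has coproduct
$(A\ot\sigma^A_B\ot B)(\Delta_A\ot\Delta_B)$ and counit
$\varepsilon_A\ot\varepsilon_B$. Its algebras $(A,m,u)$ are the \emph{lax central
bialgebras}, which form the category $\BiAlg(\zzl(\cc))$. An \emph{antipode} is a
central morphism $S\co A\to A$ inverse to $\id_A$ for the convolution product
$f*g=m(f\ot g)\Delta$, whose unit is $u\varepsilon$. The \emph{central Hopf
algebras} are the lax central bialgebras having an antipode $S$, with both $S$
and $\sigma$ invertible. They form a full subcategory $\HopfAlg(\zz(\cc))$.

\section{Hopf monads and bases}\label{sect-fusion}

In this section, we recall the definition of a Hopf monad and restate it as a
freeness property.

\subsection{Fusion operators}
The \emph{fusion operators} of a bimonad $T$ are
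\begin{align*}
H^l_{X,Y}&=(TX\ot\mu_Y)T_2(X,TY)\co F(X\ot TY)\to FX\ot FY,\\
H^r_{X,Y}&=(\mu_X\ot TY)T_2(TX,Y)\co F(TX\ot Y)\to FX\ot FY.
\end{align*}
One calls $T$ a \emph{left} (resp.\ \emph{right}) \emph{Hopf monad} if $H^l$
(resp.\ $H^r$) is invertible, and a \emph{Hopf monad} if both are. It is a
\emph{left} (resp.\ \emph{right}) \emph{pre-Hopf monad} if $H^l_{\un,-}$ (resp.\
$H^r_{-,\un}$) is invertible. Reversing the monoidal product exchanges left and
right.

The fusion operators are composites of linear morphisms. Restricting them along
$\eta$, we see that they are the linear extensions of $\eta_X\ot TY$ and
$TX\ot\eta_Y$ respectively.

\subsection{Tensoring a basis with a module}

\begin{lem}\label{lem-basis}
Let $T$ be a bimonad and $X$ an object of $\cc$. Then $H^l_{X,-}$ is invertible
if and only if $\eta_X\ot M$ is a basis of $FX\ot M$ for every module $M$.
\end{lem}

\begin{proof}
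The linear extension $h_M\co T(X\ot M)\to TX\ot M$ of $\eta_X\ot M$ is natural in
the module $M$, and $h_{FY}=H^l_{X,Y}$. This gives the `if' part. Conversely,
$r_M\co FM\to M$ is a coequalizer of the linear pair
$\mu_M,T(r_M)\co FTM\to FM$, split in $\cc$ by $\eta_M$ and $\eta_{TM}$. The
functors $T(X\ot ?)$ and $TX\ot ?$, like all functors, preserve split
coequalizers. So $h_M$ is the map induced on coequalizers by the isomorphisms
$h_{FTM}$ and $h_{FM}$, and is invertible.
\end{proof}

\section{Augmented Hopf monads and central Hopf algebras}\label{sect-rep}

In this section, we prove the representability theorem. We embed lax central
coalgebras in $\ee$, show that augmented Hopf monads lie in the essential image,
and compare the Hopf conditions on the two sides.

\subsection{The representability theorem}
For a coalgebra $(A,\sigma)$ in $\zzl(\cc)$, denote by $A\ot_\sigma ?$ the
functor $P=A\ot ?$ equipped with
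$$P_2(X,Y)=(A\ot\sigma_X\ot Y)(\Delta\ot X\ot Y)\quad\text{and}\quad
P_0=\varepsilon.$$
If $A$ is a bialgebra, we also equip it with $\mu=m\ot ?$ and $\eta=u\ot ?$. Let
$\HopfMon(\cc)/1_\cc$ be the full subcategory of $\BiMon(\cc)/1_\cc$ formed by
the augmented Hopf monads.

\begin{thm}[{\cite[Theorem~5.7]{BLV}}]\label{thm-rep}
For any monoidal category $\cc$, the assignments
$(A,\sigma)\mapsto(A\ot_\sigma ?,\varepsilon\ot ?)$ and $g\mapsto g\ot ?$ define
an equivalence of categories
$$\mathfrak{R}\co\HopfAlg(\zz(\cc))\to\HopfMon(\cc)/1_\cc.$$
\end{thm}

The proof, given in Section~\ref{sect-proof}, combines the next three lemmas.

\subsection{Coalgebras as endofunctors}

\begin{lem}\label{lem-embed}
The same assignments define a fully faithful strict monoidal functor
$R\co\CoAlg(\zzl(\cc))\to\ee$.
\end{lem}

\begin{proof}
Set $P=A\ot_\sigma ?$ and $e=\varepsilon\ot ?$. Use the centrality of $\Delta$ on
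the left of \eqref{eq-coass}, and expand $\sigma_{X\ot Y}$ on the right. Both
sides become
$$(A\ot\sigma_X\ot\sigma_Y\ot Z)(A\ot A\ot\sigma_X\ot Y\ot Z)
(\Delta_3\ot X\ot Y\ot Z),$$
where $\Delta_3=(A\ot\Delta)\Delta=(\Delta\ot A)\Delta$. Since $\varepsilon$ is a
central counit, we also have
\begin{equation}\label{eq-recover}
(PX\ot e_Y)P_2(X,Y)=\id_{A\ot X\ot Y},\qquad
(e_X\ot PY)P_2(X,Y)=\sigma_X\ot Y.
\end{equation}
As $e_\un=P_0$, these contain \eqref{eq-counit}. The first one, composed with
$e_X\ot Y=e_{X\ot Y}$, shows that $e$ is comonoidal. Thus $R(A)=(P,e)$ lies in
$\ee$. It is functorial in $A$, being built from $\sigma$, $\Delta$ and
$\varepsilon$.

The objects $R(A)R(B)$ and $R(A\ot B)$ have the same underlying functor, counit
and augmentation. Expanding $\sigma^A_{B\ot X}$ in the first and
$\sigma^{A\ot B}_X$ in the second, we find that they have the same comonoidal
structure
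$$(A\ot B\ot\sigma^A_X\ot B\ot Y)(A\ot\sigma^A_B\ot\sigma^B_X\ot Y)
(\Delta_A\ot\Delta_B\ot X\ot Y).$$
Clearly $R$ preserves the unit object and tensor products of morphisms. So $R$ is
strict monoidal.

Finally, let $f$ be a morphism from $R(A)=(P,e)$ to $R(B)=(Q,e')$. Compose
\eqref{eq-comon} with $QX\ot e'_Y$ and with $e'_X\ot QY$. By \eqref{eq-recover}
and $e'f=e$, we get
$$f_{X\ot Y}=f_X\ot Y\quad\text{and}\quad
(\sigma^B_X\ot Y)f_{X\ot Y}=(X\ot f_Y)(\sigma^A_X\ot Y).$$
Hence $f=g\ot ?$ for a unique $g$, namely $f_\un$, and $g$ is central.
Comonoidality of $f$ at $X=Y=\un$ says that $g$ is a coalgebra morphism.
\end{proof}

Passing to algebras in the two monoidal categories, we obtain a fully faithful
functor
$$\Rl\co\BiAlg(\zzl(\cc))\to\BiMon(\cc)/1_\cc.$$

\subsection{The half-braiding of an augmented bimonad}
Let $(T,e)$ be an augmented bimonad. Since $e$ is a monad morphism,
$\tr{X}=(X,e_X)$ is a module, and every morphism $X\to Y$ of $\cc$ is linear from
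$\tr{X}$ to $\tr{Y}$. Since $e$ is comonoidal, $\tr{X\ot Y}=\tr{X}\ot\tr{Y}$ and
$\tr{\un}$ is the unit module.

The augmentation is \emph{left regular} if $\eta_\un\ot X$ is a basis of
$F\un\ot\tr{X}$ for all $X$, that is, if its linear extension
$$\phi_X=(T\un\ot e_X)T_2(\un,X)\co FX\to F\un\ot\tr{X}$$
is invertible. By Lemma~\ref{lem-basis}, this holds whenever $T$ is a left
pre-Hopf monad.

\begin{lem}\label{lem-image}
If $e$ is left regular, then $(T,e)\simeq\Rl(A)$ for some lax central
bialgebra~$A$.
\end{lem}

\begin{proof}
Set $A=F\un$ and $u=\eta_\un$. By \eqref{eq-basis}, there are unique linear
morphisms $\Delta\co A\to A\ot A$, $\varepsilon\co A\to\tr{\un}$ and
$\sigma_X\co A\ot\tr{X}\to\tr{X}\ot A$ such that
\begin{equation}\label{eq-rules}
\Delta u=u\ot u,\qquad\varepsilon u=\id_\un,\qquad\sigma_X(u\ot X)=X\ot u.
\end{equation}
Each identity in the following table, where $g\co X\to Y$ is arbitrary, compares
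linear morphisms out of a module of the form $A\ot\tr{W}$. By \eqref{eq-rules},
they have the same restriction along the basis $u\ot W$. So they are equal.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{Identity}&\text{Restriction}\\ \hline
(g\ot A)\sigma_X=\sigma_Y(A\ot g)&g\ot u\\
\sigma_{X\ot Y}=(X\ot\sigma_Y)(\sigma_X\ot Y)&X\ot Y\ot u\\
\sigma_\un=\id_A&u\\
(X\ot\Delta)\sigma_X=(\sigma_X\ot A)(A\ot\sigma_X)(\Delta\ot X)&X\ot u\ot u\\
(X\ot\varepsilon)\sigma_X=\varepsilon\ot X&\id_X\\
(\Delta\ot A)\Delta=(A\ot\Delta)\Delta&u\ot u\ot u\\
(\varepsilon\ot A)\Delta=\id_A=(A\ot\varepsilon)\Delta&u
\end{array}$$
Thus $(A,\sigma)$ is a coalgebra in $\zzl(\cc)$. In the same way,
\begin{align*}
(A\ot\sigma_X\ot Y)(\Delta\ot X\ot Y)\phi_{X\ot Y}&=(\phi_X\ot\phi_Y)T_2(X,Y),\\
(\varepsilon\ot X)\phi_X&=e_X,
\end{align*}
because both sides are linear and restrict along $\eta$ to $u\ot X\ot u\ot Y$ in
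the first line, and to $\id_X$ in the second. Hence $\phi\co(T,e)\to R(A)$ is an
isomorphism in $\ee$.

Now $(T,e)$ is an algebra in $\ee$, so $R(A)$ has an algebra structure making
$\phi$ an algebra isomorphism. Since $R$ is fully faithful and strict monoidal,
this structure is the image of an algebra structure on $A$ in
$\CoAlg(\zzl(\cc))$.
\end{proof}

\subsection{Antipodes and fusion operators}

\begin{lem}\label{lem-hopf}
Let $(A,\sigma)$ be a lax central bialgebra, $T=A\ot_\sigma ?$, and
$H=H^l_{\un,\un}=(A\ot m)(\Delta\ot A)$.
\begin{enumerate}[\rm(a)]
\item If $A$ has an antipode, then $T$ is a left Hopf monad. If $H$ is
invertible, then $A$ has an antipode.
\item Suppose that $A$ has an antipode $S$. Then $T$ is a right Hopf monad if and
only if $S$ and $\sigma$ are invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the classical convolution argument. For a module $N$ and a morphism
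$f\co A\to A$ of $\cc$, set
$$\Phi_N(f)=(A\ot r_N)(A\ot f\ot N)(\Delta\ot N)\co A\ot N\to A\ot N.$$
The coalgebra and module axioms give $\Phi_N(f)\Phi_N(g)=\Phi_N(f*g)$ and
$\Phi_N(u\varepsilon)=\id$. By \eqref{eq-recover}, the module $N=\tr{X}\ot FY$
has action $(X\ot m\ot Y)(\sigma_X\ot A\ot Y)$, so that
$H^l_{X,Y}=\Phi_N(\id_A)$. An antipode $S$ therefore provides an inverse
$\Phi_N(S)$ of $H^l_{X,Y}$.

Suppose that $H$ is invertible, and set $d=(\varepsilon\ot A)H^{-1}$ and
$S=d(A\ot u)$. These morphisms are central. Like $H$, the morphism $H^{-1}$
commutes with the left coaction $\Delta\ot A$ and with the right action $A\ot m$.
The first property gives $H^{-1}=(A\ot d)(\Delta\ot A)$ and the second
$d=m(S\ot A)$. Thus $H^{-1}=\Phi_{F\un}(S)$. As $\Phi_{F\un}$ is injective, with
retraction $k\mapsto(\varepsilon\ot A)k(A\ot u)$, the morphism $S$ is convolution
inverse to $\id_A$.

We turn to Part (b). The morphism $G=(m\ot A)(A\ot\Delta)$ is the mirror image of
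$H$, and has inverse $(m\ot A)(A\ot S\ot A)(A\ot\Delta)$. We claim that
\begin{equation}\label{eq-factor}
H^r_{\un,\un}=H\,(A\ot S)\,G\quad\text{and}\quad
H^r_{X,Y}=(A\ot\sigma_X\ot Y)(H^r_{\un,\un}\ot X\ot Y).
\end{equation}
The second equality is the definition of $H^r_{X,Y}$ with $\sigma_{A\ot X}$
expanded. For the first, note that $G$ and $A\ot S$ are linear endomorphisms of
the free module $FA=(A\ot A,m\ot A)$. So $H(A\ot S)G$ is linear from $FA$ to
$F\un\ot F\un$. Its restriction along $\eta_A=u\ot A$ is
$$H(A\ot S)\Delta=\bigl(A\ot(\id_A*S)\bigr)\Delta=A\ot u,$$
which is that of $H^r_{\un,\un}$. This proves the claim.

Since $H$ and $G$ are invertible, \eqref{eq-factor} shows that $H^r$ is
invertible if and only if $A\ot S$ and all the $A\ot\sigma_X$ are. Finally, the
functor $A\ot ?$ reflects isomorphisms, because $u\ot ?$ and $\varepsilon\ot ?$
make $1_\cc$ a retract of it.
\end{proof}

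The second equality of \eqref{eq-factor} and the final retraction argument appear
in the proof of \cite[Proposition~5.4]{BLV}. The first equality replaces the
opantipode; it is a relative of Schauenburg's formula for the braiding of a Hopf
algebra in terms of its structure maps~\cite{Sch1}.

\subsection{Proof of Theorem~\ref{thm-rep}}\label{sect-proof}
By Lemma~\ref{lem-hopf}, $\Rl(A)$ is a Hopf monad if and only if $A$ is a central
Hopf algebra. So the fully faithful functor $\Rl$ restricts to a fully faithful
functor $\mathfrak{R}$. The augmentation of an augmented Hopf monad $(T,e)$ is
left regular by Lemma~\ref{lem-basis}, so $(T,e)\simeq\Rl(A)$ for some $A$ by
Lemma~\ref{lem-image}. Then $\Rl(A)$ is a Hopf monad, and $A$ is a central Hopf
algebra. Hence $\mathfrak{R}$ is essentially surjective.\qed

\medskip
The same lemmas give the refinements \cite[Theorem~5.17 and Corollary~5.18]{BLV}:

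\begin{cor}
The functor $\Rl$ is an equivalence from lax central bialgebras to bimonads with
a left regular augmentation. Under it, the bialgebras having an antipode
correspond to the augmented left Hopf monads. For augmented bimonads, the left
(resp.\ right) pre-Hopf and Hopf conditions coincide.
\end{cor}

\begin{proof}
For $\Rl(A)$, we have $\phi=\id$ by \eqref{eq-recover}. With
Lemma~\ref{lem-image}, this gives the first assertion. Augmentations of left
pre-Hopf monads being left regular, the other left-handed assertions follow from
Lemma~\ref{lem-hopf}(a). For the right-handed one, reverse the monoidal product.
\end{proof}

\section{Hopf monads and internal Homs}\label{sect-closed}

In this section, we use bases to characterize Hopf monads on closed monoidal
categories. We treat the left-handed case; the right-handed one follows by
reversing the monoidal product.

\subsection{The characterization}
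Assume that $\cc$ is \emph{left closed}: each functor $?\ot X$ has a right
adjoint $[X,?]$, with counit $\ev^X_Y\co[X,Y]\ot X\to Y$ and unit
$\coev^X_Y\co Y\to[X,Y\ot X]$. The \emph{transpose} of $f\co Z\to[X,Y]$ is
$f^\flat=\ev^X_Y(f\ot X)$. A \emph{left antipode} of a bimonad $T$ is a natural
transformation $s_{X,Y}\co T[TX,Y]\to[X,TY]$ such that
\begin{align}
T\bigl([\eta_X,Y]^\flat\bigr)
&=\bigl(s_{TX,Y}\,T[\mu_X,Y]\bigr)^\flat\;T_2([TX,Y],X),\label{eq-anti1}\\
[X,TY\ot\eta_X]\,\coev^X_{TY}
&=[X,H^l_{Y,X}]\,s_{X,Y\ot TX}\,T(\coev^{TX}_Y).\label{eq-anti2}
\end{align}

\begin{thm}[{\cite[Theorem~3.6]{BLV}}]\label{thm-closed}
For a bimonad $T$ on a left closed monoidal category $\cc$, the following are
equivalent:
\begin{enumerate}[\rm(i)]
\item $T$ is a left Hopf monad;
\item $\cc^T$ is left closed, and the forgetful functor preserves left internal
Homs with their evaluations;
\item $T$ has a left antipode.
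\end{enumerate}
\end{thm}

We compare (i) with (ii) in Section~\ref{sect-homs}, and with (iii) in
Section~\ref{sect-anti}. The implication (ii)$\Rightarrow$(i) is Lawvere's
Frobenius reciprocity argument~\cite{Law}. The action on an internal Hom is the
one which makes the evaluation linear, as in \cite[Example~4.5]{CLS}. The
transformation $\theta$ below is the analogue of the translation map of a Hopf
algebroid~\cite{Sch2}.

\subsection{Internal Homs of modules}\label{sect-homs}
Assume (ii), and let $E$ be the internal Hom from a module $M$ to a module $N$.
Transposition identifies restriction along $\eta_X\ot M$,
$$\Hom_{\cc^T}(FX\ot M,N)\to\Hom_\cc(X\ot M,N),$$
with the bijection $\Hom_{\cc^T}(FX,E)\to\Hom_\cc(X,E)$. Hence (i), by
Lemma~\ref{lem-basis}.

Assume (i). Fix modules $M,N$ and let $E=[M,N]$ in $\cc$. For a module $V$, call
a morphism $f\co V\to E$ of $\cc$ \emph{admissible} if $f^\flat\co V\ot M\to N$
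is linear. Then:
\begin{enumerate}[(1)]
\item Each $X\to E$ has a unique admissible extension $FX\to E$ along $\eta_X$,
since $\eta_X\ot M$ is a basis of $FX\ot M$.
\item If $q\co V'\to V$ is linear and $f$ is admissible, so is $fq$. Conversely,
if $q$ is linear with a section in $\cc$ and $fq$ is admissible, so is $f$, since
the split epimorphism $T(q\ot M)$ can be cancelled from the linearity equation.
\end{enumerate}
Let $a\co FE\to E$ be the admissible extension of $\id_E$. For any $f\co V\to E$,
both $fr_V$ and $aT(f)$ extend $f$ along $\eta_V$, and the latter is admissible.
So, by (1) and~(2),
$$fr_V=aT(f)\iff fr_V\text{ is admissible}\iff f\text{ is admissible}.$$
Taking $f=a$ gives $a\mu_E=aT(a)$, so $(E,a)$ is a module. The equivalence now
says that $f\co V\to(E,a)$ is linear if and only if $f^\flat$ is. In particular
$\ev^M_N=\id_E^\flat$ is linear, and it makes $(E,a)$ an internal Hom in $\cc^T$.
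Hence (ii).

\subsection{Antipodes as inverses on a basis}\label{sect-anti}
Recall the mate correspondence~\cite{KS}: for an endofunctor $K$ and an object
$W$, natural families $\kappa_Z\co KZ\to T(Z\ot W)$ correspond bijectively to
natural families $k_Y\co K[W,Y]\to TY$, by
$k_Y=T(\ev^W_Y)\kappa_{[W,Y]}$ and $\kappa_Z=k_{Z\ot W}K(\coev^W_Z)$. Thus
families $s_{X,Y}\co T[TX,Y]\to[X,TY]$ natural in $Y$ correspond to families
$$\theta_{Z,X}=\bigl(s_{X,Z\ot TX}\,T(\coev^{TX}_Z)\bigr)^\flat
\co TZ\ot X\to T(Z\ot TX)$$
natural in $Z$. For $p\co TX\to TX'$ and $E=[TX',Y]$, naturality in $Z$ and the
identity $[p,Y]^\flat=\ev^{TX'}_Y(E\ot p)$ give
\begin{equation}\label{eq-mate}
\bigl(s_{X,Y}\,T[p,Y]\bigr)^\flat=T(\ev^{TX'}_Y)\,T(E\ot p)\,\theta_{E,X}.
\end{equation}
For $g\co X\to X'$, the transposes of $s_{X,Y}T[Tg,Y]$ and $[g,TY]s_{X',Y}$ are
therefore the mates of $T(Z\ot Tg)\theta_{Z,X}$ and $\theta_{Z,X'}(TZ\ot g)$. So
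$s$ is natural in $X$ if and only if $\theta$ is.

Set $\bar\theta_{Z,X}=T(Z\ot\mu_X)\theta_{Z,TX}$, and consider the equations
\begin{equation}\label{eq-inverse}
\bar\theta_{Z,X}\,T_2(Z,X)=T(Z\ot\eta_X),\qquad
H^l_{Z,X}\,\theta_{Z,X}=TZ\ot\eta_X.
\end{equation}
By \eqref{eq-mate} with $p=\mu_X$, Axiom \eqref{eq-anti1} is the mate of the
first. Axiom \eqref{eq-anti2} transposes to the second. So left antipodes
correspond to natural solutions $\theta$ of \eqref{eq-inverse}.

Now $T$ induces a monad $\mathbb{T}$ on the category of functors
$\cc\times\cc\to\cc$, by $(\mathbb{T}L)(Z,X)=L(Z,TX)$, with product $L(Z,\mu_X)$
and unit $L(Z,\eta_X)$. Take $L(Z,X)=T(Z\ot X)$ and $L'(Z,X)=TZ\ot X$. By their
definitions, $H^l\co\mathbb{T}L\to\mathbb{T}L'$ and
$\bar\theta\co\mathbb{T}L'\to\mathbb{T}L$ are the $\mathbb{T}$-linear extensions
of $T_2\co L\to\mathbb{T}L'$ and $\theta\co L'\to\mathbb{T}L$. Equations
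\eqref{eq-inverse} say that $\bar\theta H^l$ and $H^l\bar\theta$ agree with the
identity on the bases of these free $\mathbb{T}$-modules, that is, that
$\bar\theta$ is inverse to $H^l$. Hence (iii) implies (i). Conversely, an inverse
of $H^l$ is $\mathbb{T}$-linear, so it equals $\bar\theta$ for a unique $\theta$.
Hence (i) implies (iii), and the left antipode is unique. This proves
Theorem~\ref{thm-closed}.\qed

\end{document}
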